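# Sharp truncation error and optimal finite approximation of edge-exchangeable networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Campbell bounded the total variation error of truncating an edge-exchangeable network model to $K$ atoms. For $N$ rounds of a sparse model with discount $\alpha$, their bound has order $NK^{1-1/\alpha}$. We show that the error in the law of the observed network has exact order $\min\{1,N^{1-\alpha/2}K^{1-1/\alpha}\}$. We then construct $K$-atom approximations whose error is stretched-exponential in $K$. Finally, we determine the limiting error of the best possible $K$-atom approximation. The critical number of atoms is $(N\log N)^\alpha$, and we find the exact constant and limit profile.

## 1. Model and previous results

Let $\Theta=\sum_k\theta_k\delta_{\psi_k}$ be a completely random measure (CRM). Its weights form a Poisson process with intensity $\nu$, where $\nu(0,\infty)=\infty$ and $\int\min(1,\theta)\,\nu(d\theta)<\infty$. Its labels $\psi_k$ are i.i.d. from a diffuse law.

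Fix $d\ge1$; graphs correspond to $d=2$. An edge is an ordered $d$-tuple $i$ of distinct atoms, and $\vartheta_i$ is the product of their weights. Given $\Theta$, the rounds $X_1,\dots,X_N$ are i.i.d., with one of three likelihoods.

- **Poisson:** the edges have independent Poisson$(\vartheta_i)$ counts.
- **Bernoulli:** the edges have independent Bernoulli$(\vartheta_i)$ counts. All weights are then at most 1.
- **Categorical:** one edge is drawn, with probability proportional to $\vartheta_i$.

The first two are the *independent likelihoods*. The data $X_{1:N}$ record the label tuples of the edges in each round. We use two assumptions.

**(A)** Near zero, $\nu$ has density $c\,\theta^{-1-\alpha}(1+O(\theta))$, where $c>0$ and $0\le\alpha<1$.

**(E)** $\int_1^\infty e^{b\theta}\nu(d\theta)<\infty$ for some $b>0$.

The beta and gamma processes of [1] satisfy both.

**Truncation.** Take a proposal measure $\mu\ge\nu$ and unit-rate Poisson arrival times $\Gamma_k$. Put $\bar\theta_k=\mu^{\leftarrow}(\Gamma_k)$, where $\mu^\leftarrow(u)=\inf\{x:\mu[x,\infty)\le u\}$. The rejection representation sets $\theta_k=\bar\theta_k$ with probability $(d\nu/d\mu)(\bar\theta_k)$, and $\theta_k=0$ otherwise. The truncation $\Theta_K$ keeps the first $K$ terms.

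For $\alpha>0$ we assume $\mu[x,\infty)\le Cx^{-\alpha}$ for all $x$. This covers the proposals in [1] and, under (A) and (E), the inverse Lévy representation $\mu=\nu$.

Write $P_N^{\Theta}$ for the marginal law of the data, and define
$$D(N,K)=\mathrm{TV}(P_N^\Theta,P_N^{\Theta_K}),\qquad \mathcal E(N,K)=\inf_{\hat\Theta}\mathrm{TV}(P_N^\Theta,P_N^{\hat\Theta}).$$
The infimum is over **all** random measures with at most $K$ atoms for which the likelihood is defined.

**Previous results.** The main theorem of Li and Campbell [1] bounds the truncation error by
$$\Pr(\text{some edge uses an index}>K)\le1-e^{-NB_K}.$$
In their beta–Bernoulli and gamma–Poisson examples, $B_K=O(K^{1-1/\alpha})$ for $\alpha>0$, and $B_K$ decays geometrically for $\alpha=0$. To my knowledge these remain the best bounds on both $D$ and $\mathcal E$ for these networks.

The same coupling was used for $d=1$ by Campbell, Huggins, How and Broderick [2]. Lee, Miscouridou and Caron [3] show that a large class of series discard mass of order $K^{1-1/\alpha}$. Nguyen et al. [4] analyse approximations with i.i.d. weights and find them less efficient than truncation in the worst case. The exact representations of Mena et al. [5] use an unbounded random number of atoms.

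**The law being approximated.** The bound in [1] is stated for the edge array indexed by the latent series index $k$. For that array the total variation distance *equals* the probability displayed above, because the truncated array never uses an index above $K$. The series index is not observed, however. Our results concern the law of the data, as in [2, 4]. The upper bounds pass to every function of the data, such as the unlabelled graph.

## 2. New results

A *configuration* $\omega$ is a summable multiset of positive weights. Let $S(\omega)$ be its sum and $e_j(\omega)$ its $j$th elementary symmetric sum. Define
$$R(\omega)=\begin{cases}d!\,e_{d-1}(\omega)&\text{(independent likelihoods)},\\ e_{d-1}(\omega)/e_d(\omega)&\text{(categorical likelihood)}.\end{cases}$$
In the first case $R(\omega)\le dS(\omega)^{d-1}$. Write $S=S(\Theta)$, $R=R(\Theta)$ and $M(x)=\int_{(0,x]}\theta\,\nu(d\theta)$.

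The positive constants $b,C,N_0$ depend only on $\nu,\mu,d$ and may change from line to line.

**Theorem 1 (exact order of the truncation error).** Assume (A) with $\alpha>0$, (E), and an independent likelihood. Put $\Delta=N^{1-\alpha/2}K^{1-1/\alpha}$. Then
$$b\min(1,\Delta)\le D(N,K)\le C\min(1,\Delta).$$
The upper bound holds for all $N,K\ge1$, and the lower bound for $N\ge N_0$. Moreover, $D(N,K)\to1$ whenever $\Delta\to\infty$.

So the bound of [1] improves by a factor $N^{\alpha/2}$ for the same truncation, and by no more.

To do better, we replace the small atoms instead of discarding them. Let $x_j\in(0,\epsilon)$ and $w_j>0$ be the nodes and weights of the $m$-point Gauss quadrature rule for $\theta\,\nu(d\theta)$ on $(0,\epsilon]$. Put $\hat\nu=\sum_j(w_j/x_j)\delta_{x_j}$. Then
$$\int f\,d\hat\nu=\int_{(0,\epsilon]}f\,d\nu\quad\text{for polynomials $f$ with $\deg f\le2m$ and $f(0)=0$.}\tag{1}$$
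Let $\Theta_{\epsilon,m}$ be the CRM with the finite intensity $\nu|_{(\epsilon,\infty)}+\hat\nu$.

**Theorem 2 (quadrature approximation).** For an independent likelihood, any $\nu$, $0<\epsilon\le1$, $m\ge1$ and $n=2m+1$,
$$\mathrm{TV}(P_N^\Theta,P_N^{\Theta_{\epsilon,m}})\le\frac{16M(\epsilon)}{\epsilon}\,\frac{(dN\epsilon/2)^n}{n!}\,\mathbb E S^{(d-1)n}.\tag{2}$$
If $d\ge2$ and (A) and (E) hold, then for all $N,K\ge1$,
$$\mathcal E(N,K)\le\begin{cases}CK\exp\{-b(K^{1/\alpha}/N)^{1/d}\}+e^{-K/6},&\alpha>0,\\[2pt] \big(C\log(2NK)/K\big)^K,&\alpha=0.\end{cases}$$

The polynomial rate of [1] thus becomes stretched-exponential, and its geometric rate becomes superexponential.

**Theorem 3 (the optimal number of atoms).** Assume (A) with $\alpha>0$ and any of the three likelihoods. Let
$$Z=\frac{c\,\Gamma(1-\alpha)^2}{\alpha}\Big(\frac{\alpha R}{4}\Big)^{\alpha}.$$
If $N\to\infty$ and $K/(N\log N)^\alpha\to\kappa\in(0,\infty)$ with $\Pr(Z=\kappa)=0$, then
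$$\mathcal E(N,K)\longrightarrow\Pr(Z>\kappa).$$

Since $0<Z<\infty$ almost surely, the error tends to 1 if $K=o((N\log N)^\alpha)$ and to 0 if $K/(N\log N)^\alpha\to\infty$. For $d=1$ and an independent likelihood, $Z$ is constant, so the limit jumps from 1 to 0.

| Method | Critical order of $K$ | At $\alpha=0.6$, as simulated in [1] |
|---|---|---|
| Truncation, guarantee of [1] | $N^{\alpha/(1-\alpha)}$ | $N^{1.5}$ |
| Truncation, exact (Theorem 1) | $N^{\alpha(2-\alpha)/(2-2\alpha)}$ | $N^{1.05}$ |
| Best possible (Theorem 3) | $(N\log N)^\alpha$ | $(N\log N)^{0.6}$ |

The theorem of [1] allows other likelihoods and series. Ours cover all of its worked examples.

**Ideas used from elsewhere.** Gauss quadrature is a known tool for bounding numbers of unseen species [6]. Cumulant matching has been used to approximate small Lévy jumps [7]. Our test for Theorem 3 is inspired by the linear estimators of the unseen in [8, 9]. The Mecke formula, perturbation formula and Poincaré inequality for Poisson processes are in [10].

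## 3. Perturbation and quadrature

Until the last paragraph of Section 5, the likelihood is independent.

**Lemma 1.** Let $a_i>0$ have finite sum $T$, with $a_i\le1$ in the Bernoulli case. Let $Q_\theta$ be the law of an array $y$ of independent counts with means $\theta a_i$. Extend $Q_\theta(y)$ to complex arguments by its product formula.

(a) If $|\varphi|\le1$, then $f(z)=\sum_yQ_z(y)\varphi(y)$ is entire. Also $|f^{(k)}(\theta)|\le(2T)^k$ for $0\le\theta\le1$.

(b) For $|z|\le\theta\le1/2$,
$$|Q_z(y)|\le\exp\{T(|z|-\Re z+2|z|^2)+2T(\theta-|z|)\}\,Q_\theta(y).$$

*Proof.* The sum runs over finitely supported arrays, and $\sum_y\sup_{|z|\le r}|Q_z(y)|\le e^{2Tr}$. Hence $f$ is entire.

Differentiation replaces $\varphi$ by $\sum_ia_i\nabla_i\varphi$. Here $\nabla_i$ is the difference obtained by raising $y_i$ by one (Poisson), or from 0 to 1 (Bernoulli). This multiplies the supremum norm by at most $2T$, which proves (a).

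For (b), compare $z$ with $|z|$, and then $|z|$ with $\theta$. The Poisson case is immediate. In the Bernoulli case, apply the following to each factor, with $w=za_i$:
$$\log|1-w|\le-\Re w+\tfrac12|w|^2,\qquad-\log(1-|w|)\le|w|+|w|^2,\qquad\frac{1-|z|a_i}{1-\theta a_i}\le e^{2a_i(\theta-|z|)}.\quad\square$$

Fix an event $A$ for the data, and let $F(\omega)$ be its probability when the weights are $\omega$. All bounds below are uniform in $A$. Counting the expected number of edges that touch deleted atoms gives
$$|F(\omega)-F(\omega')|\le NR(\omega)\,S(\omega\setminus\omega')\qquad(\omega'\subset\omega).\tag{3}$$

Now fix a finite configuration $\omega$. Let $\Pi$ be a Poisson process with intensity $\lambda$ on $(0,1]$, where $\int\theta\,d\lambda<\infty$. Define
$$g_\lambda(\theta)=\mathbb E[F(\omega+\Pi+\delta_\theta)-F(\omega+\Pi)].$$
The edges containing the new atom have total mean $\theta NR(\omega+\Pi)$ over the $N$ rounds. So Lemma 1(a) gives
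$$g_\lambda(0)=0,\qquad|g_\lambda^{(k)}(\theta)|\le\mathbb E\,(2NR(\omega+\Pi))^k\quad(k\ge1).\tag{4}$$

**Lemma 2.** For two such intensities, let $\lambda_s=(1-s)\lambda_0+s\lambda_1$, with Poisson process $\Pi_s$. Then
$$\mathbb EF(\omega+\Pi_1)-\mathbb EF(\omega+\Pi_0)=\int_0^1\!\!\int g_{\lambda_s}\,d(\lambda_1-\lambda_0)\,ds.$$

*Proof.* For finite intensities, differentiate
$$e^{-|\lambda_s|}\sum_k\frac1{k!}\int F(\omega+\delta_{\theta_1}+\dots+\delta_{\theta_k})\,d\lambda_s^{\otimes k}$$
in $s$, where $|\cdot|$ denotes total mass. In general, restrict the intensities to $(x,1]$ and let $x\downarrow0$. By (3), the integrands converge and are dominated by a constant times $\theta$. $\square$

**Lemma 3.** Assume (A), and let $\epsilon$ be sufficiently small. If $\alpha>0$, the expected number of atoms of $\Theta_{\epsilon,m}$ is at most
$$(1+C\epsilon)\frac c\alpha\,\epsilon^{-\alpha}\prod_{j=1}^m(1-\alpha/j)^{-2}+C.$$
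The product is asymptotic to $\Gamma(1-\alpha)^2m^{2\alpha}$. If $\alpha=0$, the expected number is at most $C\log(m/\epsilon)$.

*Proof.* First consider $\nu_0=c\theta^{-1-\alpha}d\theta$ on $(0,\epsilon]$ and its quadrature $\hat\nu_0$. By scaling, take $c=\epsilon=1$. Let $q_0(x)=\sum_{k=0}^ma_kx^k$ vanish at the nodes, with $a_0=1$.

Apply (1) to $x^jq_0(x)$. It shows that $r(s)=\sum_ka_k/(s+k)$ vanishes at $s=j-\alpha$ for $j=1,\dots,m$. Therefore
$$r(s)=\frac1s\prod_{j=1}^m\frac{1-s/(j-\alpha)}{1+s/j}.$$
Applying (1) to $1-q_0$ gives
$$|\hat\nu_0|=\int_0^1(1-q_0)\,d\nu_0=\lim_{s\to-\alpha}\Big(\frac1s-r(s)\Big).$$
This equals $\alpha^{-1}\{\prod_j(1-\alpha/j)^{-2}-1\}$ for $\alpha>0$, and $2\sum_{j\le m}1/j$ for $\alpha=0$.

For general $\nu$, let $q(\theta)=\prod_j(1-\theta/x_j)$. With all integrals over $(0,\epsilon]$, (1) gives
$$|\hat\nu|=\int(1-q^2)\,d\nu=\int(1-q)^2\,d\nu,\qquad\int(1-q^2)\,d\nu_0=\int(1-q^2)\,d\hat\nu_0\le|\hat\nu_0|.$$
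The densities of $\nu$ and $\nu_0$ differ by at most $C\theta$ times that of $\nu$. Also $|1-q^2|\le1+2(1-q)^2$. Hence
$$|\hat\nu|\le|\hat\nu_0|+CM(\epsilon)+C\epsilon|\hat\nu|.$$
Rearrange, and add $\nu(\epsilon,\infty)$. The latter is $(c/\alpha)\epsilon^{-\alpha}+O(1)$ for $\alpha>0$, and $c\log(1/\epsilon)+O(1)$ for $\alpha=0$. The asymptotic for the product is Euler's limit formula for $\Gamma$. $\square$

**Proof of Theorem 2.** Condition on the configuration $\omega$ of atoms above $\epsilon$. Use Lemma 2 with $\lambda_0=\nu|_{(0,\epsilon]}$ and $\lambda_1=\hat\nu$.

The classical Gauss remainder formula states that, for smooth $f$ and some $\xi\in(0,\epsilon)$,
$$\int\theta f(\theta)\,d(\lambda_0-\lambda_1)=\frac{f^{(2m)}(\xi)}{(2m)!}\min_{p}\int\theta\,p(\theta)^2\,d\lambda_0,\tag{5}$$
where $p$ ranges over monic polynomials of degree $m$. The monic Chebyshev polynomial bounds the minimum by $4(\epsilon/4)^{2m}M(\epsilon)$.

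Take $f(\theta)=g_{\lambda_s}(\theta)/\theta=\int_0^1g_{\lambda_s}'(u\theta)\,du$. By (4),
$$|f^{(2m)}|\le n^{-1}(2dN)^n\,\mathbb E\,S(\omega+\Pi_s)^{(d-1)n}.$$
Applied to powers, (5) shows that $\int\theta^kd\lambda_s\le\int\theta^kd\lambda_0$ for all $k\ge1$. These integrals are the cumulants of $S(\Pi_s)$ and $S(\Pi_0)$. Thus the moments of $S(\omega+\Pi_s)$ are largest at $s=0$. Averaging over $\omega$ proves (2).

Under (E), $\mathbb ES^k\le(Ck)^k$. Choose $\epsilon=1/(C_1Nn^{d-2})$ with $C_1$ large. Then (2) is at most $C\epsilon^{-\alpha}e^{-n}$. Keeping only the $K$ largest atoms of $\Theta_{\epsilon,m}$ adds at most the probability that it has more than $K$ atoms.

For $\alpha>0$, Lemma 3 bounds the mean number of atoms by $C_2(Nn^d)^\alpha$. Take the largest odd $n\ge3$ for which this is at most $K/2$. If there is none, the claim is trivial for large $C$. Otherwise $\epsilon^{-\alpha}\le CK$ and $n\ge b(K^{1/\alpha}/N)^{1/d}$, and the Poisson tail is at most $e^{-K/6}$.

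For $\alpha=0$, take $m=K^2$. The mean number of atoms is at most $L=C\log(2NK)$, and the Poisson tail is at most $(eL/K)^K$. $\square$

## 4. One small atom is hard to detect

The next lemma supplies the factor $N^{-\alpha/2}$. It is needed both for Theorem 1 and for the exact constant in Theorem 3.

**Lemma 4.** Assume (A) with $\alpha>0$. Let $N\ge N_0$ and $\epsilon=\ell/N$, with $1\le\ell\le\log^3N$. For a finite configuration $\omega$, put $\sigma=1+S(\omega)$ and $T=NR(\omega)$. Let $\lambda$ be a measure on $(0,3\epsilon]$ such that, for some $\beta\in(0,1]$,
$$\lambda\ge\beta\,\nu|_{(0,3\epsilon]},\qquad\int\theta\,d\lambda\le M(3\epsilon).$$
Then there is an entire function $g^*$, with $g^*(0)=0$, such that
$$|g_\lambda(\theta)-g^*(\theta)|\le C\sigma^C\theta\qquad(0\le\theta\le3\epsilon),$$
$$|g^*(z)|\le C(\sigma\ell)^C\beta^{-1/2}N^{-\alpha/2}\,e^{T(|z|-\Re z+2|z|^2)}\qquad(|z|\le2\epsilon).$$

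*Proof.* **Step 1: an $L^2$ bound.** Mark each atom $v$ of $\Pi$ with the array of counts, over all rounds, of the edges made of $v$ and $d-1$ atoms of $\omega$. Different atoms use disjoint sets of edges. The marks are therefore conditionally independent, with the law $Q_\theta$ of Lemma 1 and total mean $\theta T$. The marked process $\tilde\Pi$ is Poisson with intensity $\tilde\lambda=\lambda(d\theta)Q_\theta(y)$.

Let $\tilde F$ be the probability of $A$ when the marks prescribe these counts, and the other counts and the labels are drawn from the model. Put
$$\phi_y(\theta)=\mathbb E[\tilde F(\tilde\Pi+\delta_{(\theta,y)})-\tilde F(\tilde\Pi)].$$
Then $g_\lambda(\theta)=\sum_yQ_\theta(y)\phi_y(\theta)$.

Let $\chi(\theta,y)=\phi_y(\theta)1\{\theta>x\}$. The Mecke formula and Cauchy–Schwarz give
$$\int\chi^2d\tilde\lambda=\mathrm{Cov}\Big(\tilde F(\tilde\Pi),\sum_{u\in\tilde\Pi}\chi(u)\Big)\le\Big(\int\chi^2d\tilde\lambda\Big)^{1/2}.$$
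Letting $x\downarrow0$, we obtain
$$\int\sum_yQ_\theta(y)\phi_y(\theta)^2\,\lambda(d\theta)\le1.\tag{6}$$

**Step 2: each $\phi_y$ is nearly a polynomial of bounded degree.** With $y$ fixed, $\theta$ affects only the edges containing both the new atom and an atom of $\Pi$. Their total mean is $\theta T'$, where
$$T'=N\{R(\omega+\Pi)-R(\omega)\}\le d^2N\,S(\Pi)(\sigma+S(\Pi))^d.$$
The $j$th cumulant of $S(\Pi)$ is at most $(3\epsilon)^{j-1}M(3\epsilon)\le C_j\epsilon^{j(1-\alpha)}$. Its $j$th moment is therefore also $O(\epsilon^{j(1-\alpha)})$.

Fix an integer $k\ge1+2/(1-\alpha)$. Let $\pi_y$ be the Taylor polynomial of $\phi_y$ at zero of degree $k-1$. By Lemma 1(a), uniformly in $y$ and $\theta\le3\epsilon$,
$$|\phi_y(\theta)-\pi_y(\theta)|\le\mathbb E(2T'\theta)^k\le C\sigma^C(N\theta\epsilon^{1-\alpha})^k\le C\sigma^C\theta.\tag{7}$$
The last step bounds one factor by $N\theta$ and each of the others by $N^{-(1-\alpha)/2}$, which is valid for $N\ge N_0$.

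Set $g^*(z)=\sum_yQ_z(y)\pi_y(z)$. The coefficients of $\pi_y$ are bounded uniformly in $y$, so $g^*$ is entire. Inequality (7) gives the first assertion, and hence $g^*(0)=0$.

**Step 3: complex arguments.** For $|z|\le2\epsilon$, let $h=1/(N\sigma^d)$ and $I=[|z|,|z|+h]\subset[0,3\epsilon]$. Equivalence of norms on polynomials of degree less than $k$, after rescaling $I$, gives
$$|\pi_y(z)|\le C(1+4\epsilon/h)^k\,\frac1h\int_I|\pi_y(\theta)|\,d\theta.$$
Since $Th\le d$, Lemma 1(b) yields
$$|g^*(z)|\le C(\sigma\ell)^Ce^{T(|z|-\Re z+2|z|^2)}\;\frac1h\int_I\sum_yQ_\theta(y)|\pi_y(\theta)|\,d\theta.$$
On $I$ we have $\lambda(d\theta)\ge b\beta\epsilon^{-1-\alpha}d\theta$. By (6), (7) and Cauchy–Schwarz, the last average is at most
$$C\big(\epsilon^{1+\alpha}/(\beta h)\big)^{1/2}+C\sigma^C\epsilon\le C(\sigma\ell)^C\beta^{-1/2}N^{-\alpha/2}.\qquad\square$$

## 5. Upper bounds

### Theorem 1

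Since $D$ is nondecreasing in $N$ and at most 1, we may assume $N\ge N_0$ and $\Delta\le1$. Then
$$K^{1/\alpha}\ge N^{(1-\alpha/2)/(1-\alpha)}\ge N^{1+\alpha/2}.\tag{8}$$
Put $\rho=\mu^\leftarrow(K)$, so that $\rho\le CK^{-1/\alpha}\le CN^{-1-\alpha/2}$.

First we delete the atoms of weight at most $\rho$. Take $\epsilon=1/N$ and condition on the atoms $\omega$ above $3\epsilon$. Interpolate between $\lambda_0=\nu|_{(0,3\epsilon]}$ and $\lambda_1=\nu|_{(\rho,3\epsilon]}$.

Apply Lemma 4 with $\beta=1-s$, and then Cauchy's estimate on $|z|=1/(N\sigma^d)$. This gives
$$|g_{\lambda_s}'(0)|\le C\sigma^C(1-s)^{-1/2}N^{1-\alpha/2}.$$
By (4), $|g_{\lambda_s}''|\le C\sigma^CN^2$. Since $N^2\rho\le CN^{1-\alpha/2}$,
$$|g_{\lambda_s}(\theta)|\le C\sigma^C(1-s)^{-1/2}N^{1-\alpha/2}\theta\qquad(\theta\le\rho).$$
Now use Lemma 2 and average over $\omega$, using (E). The deletion changes the law of the data by at most $CN^{1-\alpha/2}M(\rho)\le C\Delta$.

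The remaining measure is almost surely $\Theta_J$, where $J=\#\{k:\Gamma_k\le K\}$ is Poisson$(K)$. It differs from $\Theta_K$ in at most $|J-K|$ atoms, each of weight at most $\max(\rho,\bar\theta_K)$. Since $\bar\theta_k\le C\Gamma_k^{-1/\alpha}$, for large $k$ we have
$$\|\bar\theta_k\|_4\le Ck^{-1/\alpha}.\tag{9}$$
By (3), Hölder's inequality and (8), replacing $\Theta_J$ by $\Theta_K$ costs at most
$$N\|R\|_4\,\|J-K\|_2\,\|\max(\rho,\bar\theta_K)\|_4\le CNK^{1/2-1/\alpha}\le C\Delta.\qquad\square$$

### Theorem 3

Fix $\eta>0$. Take $\epsilon=(\log N)^2/N$, and let $\omega$ be the atoms of $\Theta$ above $3\epsilon$. Put
$$\Lambda=N\epsilon R(\omega),\qquad m=1+\Big\lfloor\tfrac12\sqrt{(1+\eta)\alpha\Lambda\log N}\Big\rfloor.$$
Keep $\omega$. Given $\omega$, replace the remaining intensity $\lambda_0=\nu|_{(0,3\epsilon]}$ by $\lambda_1=\hat\nu+\nu|_{(\epsilon,3\epsilon]}$.

Almost surely, $R(\omega)\to R\in(0,\infty)$ and $\sigma\le1+S$. We argue along such a realization. Then $\zeta=2m/\Lambda$ has order $(\log N)^{-1/2}$.

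**The error.** Apply Lemma 4 to $\lambda_s$ with $\beta=1-s$. Consider the ellipse
$$z=\epsilon\sin^2((u+i\zeta)/2),\qquad u\in[0,2\pi].$$
This is the Bernstein ellipse of $[0,\epsilon]$ with parameter $e^\zeta$. For large $N$, its points satisfy
$$\epsilon\zeta^2/4\le|z|\le2\epsilon,\qquad|z|-\Re z=2(\Im\sqrt z)^2\le2\epsilon\sinh^2(\zeta/2).$$

We use Bernstein's approximation theorem [11, Theorem 8.2]. If a function is analytic and bounded by $H$ inside this ellipse, then on $[0,\epsilon]$ it is within $2He^{-2m\zeta}/(1-e^{-\zeta})$ of a polynomial of degree $2m-1$.

Apply this to the entire function $g^*(z)/z$, and use (1). Since $M(\epsilon)/\epsilon\le CN^\alpha$ and $T\epsilon^2\to0$,
$$\Big|\int g^*\,d(\lambda_1-\lambda_0)\Big|\le(1-s)^{-1/2}N^{\alpha/2+o(1)}\exp\{2\Lambda\sinh^2(\zeta/2)-2m\zeta\}.$$
The expression in braces equals
$$-(1+o(1))\frac{2m^2}\Lambda=-(1+\eta+o(1))\frac\alpha2\log N.$$
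The difference $g_{\lambda_s}-g^*$ contributes at most $C\sigma^CM(\epsilon)\to0$. By Lemma 2, the total variation error given $\omega$ tends to zero almost surely. By bounded convergence, so does the unconditional error.

**The number of atoms.** The configuration $\omega$ has $o(N^\alpha)$ atoms. The number of other atoms is conditionally Poisson. By Lemma 3, its mean is at most
$$(1+o(1))\frac c\alpha\Gamma(1-\alpha)^2(m^2/\epsilon)^\alpha=(1+o(1))(1+\eta)^\alpha Z\,(N\log N)^\alpha.$$
Keep only the $K$ largest atoms. This gives $\limsup\mathcal E\le\Pr((1+\eta)^\alpha Z\ge\kappa)$. Let $\eta\downarrow0$.

**The categorical likelihood.** Keep the same $\epsilon$ and $\omega$. With probability tending to one, $\omega$ has at least $d$ atoms; otherwise choose the approximation arbitrarily. Given $\omega$, apply the construction above to the Poisson model with
$$N'=\big\lceil(1+\eta)N/(d!\,e_d(\omega))\big\rceil$$
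rounds. Almost surely $N'\asymp N$, so the argument still applies. Now
$$\Lambda=N'\epsilon\,d!\,e_{d-1}(\omega)\sim(1+\eta)N\epsilon R,$$
with the categorical $R$.

The number of edges within $\omega$ is Poisson with mean at least $(1+\eta)N$. So both Poisson networks have at least $N$ edges with probability tending to one. On that event, shuffling all edges and keeping the first $N$ produces exactly the categorical data. Hence $\limsup\mathcal E\le\Pr((1+\eta)^{2\alpha}Z\ge\kappa)$, and we again let $\eta\downarrow0$. $\square$

## 6. Lower bounds

Our tests use an independent Poisson$(n)$ number of rounds, where $n=(1-\eta)N$ and $\eta\in(0,1)$ is fixed. This number exceeds $N$ with probability $o(1)$.

Given the weights, let $p_v$ be the probability that atom $v$ appears in one round. The number $n_v$ of rounds in which it appears is Poisson$(np_v)$.

**Lemma 5.** Fix any configuration and any of the three likelihoods. Suppose $\gamma(0)=0$ and $|\gamma(j+1)-\gamma(j)|\le Be^{-\eta j}$. Put $U=\sum_v\gamma(n_v)$ and $W=\sum_v\min(1,np_v)$. Then
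$$\operatorname{Var}U\le C_\eta B^2(W+W^2/n).$$

*Proof.* Let $\xi_v$ indicate that $v$ appears in an additional independent round. For bounded constants $a_v\ge0$, we claim that
$$\operatorname{Var}\sum_va_v\xi_v\le d\sum_vp_va_v^2.\tag{10}$$
In the categorical case exactly $d$ atoms appear, so this follows from Cauchy–Schwarz. In the independent case, apply the Efron–Stein inequality to the indicators that the edges are present. With Cauchy–Schwarz, it bounds the variance by
$$d\sum_va_v^2\sum_{i\ni v}\Pr(i\text{ is the only present edge containing }v)\le d\sum_vp_va_v^2.$$

The rounds form a Poisson process. Its Poincaré inequality states that $\operatorname{Var}U$ is at most $n$ times the mean squared change in $U$ caused by one additional round. Put $a_v=|\gamma(n_v+1)-\gamma(n_v)|$. By (10) and Minkowski's inequality,
$$\operatorname{Var}U\le nd\sum_vp_v\|a_v\|_2^2+n\Big(\sum_vp_v\|a_v\|_2\Big)^2.$$
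Finally, $\|a_v\|_2^2\le B^2\exp\{-(1-e^{-2\eta})np_v\}$, which gives the result. $\square$

We also need the behaviour of the $p_v$ under the true model. Almost surely, $\#\{v:\theta_v>x\}\sim(c/\alpha)x^{-\alpha}$ as $x\downarrow0$. For all three likelihoods, $p_v/\theta_v\to R$ as $\theta_v\to0$.

Consequently, if $f$ is continuous and $|f(x)|\le C\min(x,x^{\alpha/2})$, then almost surely
$$\tau^{-\alpha}\sum_vf(\tau p_v)\longrightarrow cR^\alpha\int_0^\infty f(x)x^{-1-\alpha}dx\qquad(\tau\to\infty).\tag{11}$$
Indeed, the rescaled counting measures converge vaguely on $(0,\infty)$. They give $(x,\infty)$ mass $O(x^{-\alpha})$ uniformly in $\tau$, so dyadic summation controls both ends. In particular, $W=O(N^\alpha)$ almost surely.

### Theorem 3

We construct a statistic whose mean never exceeds the number of atoms. Define the entire function
$$q(z)=\sum_{j\ge0}\frac{\Gamma(1-\alpha)(-z)^j}{j!\,\Gamma(j+1-\alpha)}=\Gamma(1-\alpha)\,z^{\alpha/2}J_{-\alpha}(2\sqrt z).$$
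We use two standard facts about Bessel functions [12, §§7.21, 13.42]:

- $|J_{-\alpha}(w)|\le C|w|^{-1/2}e^{|\Im w|}$ for $|w|\ge1$ and $\Re w\ge0$.
- $\int_0^\infty J_{-\alpha}(w)J_{1-\alpha}(w)\,dw=1/2$.

The first gives
$$|q(z)|^2\le C(1+|z|)^{\alpha/2}e^{4|\Im\sqrt z|}.\tag{12}$$
Since $q'(x)=-\Gamma(1-\alpha)x^{(\alpha-1)/2}J_{1-\alpha}(2\sqrt x)$, the second gives
$$\int_0^\infty(1-q^2)x^{-1-\alpha}dx=-\frac2\alpha\int_0^\infty qq'x^{-\alpha}dx=\frac{\Gamma(1-\alpha)^2}\alpha.\tag{13}$$

Put $t=(1-\eta)^2(\alpha/4)\log N$. Define $u_j$ and $\gamma$ by
$$e^{(1-\eta)z}q(tz)^2=\sum_ju_jz^j/j!,\qquad\gamma(j)=1-u_j.$$
Then $\gamma(0)=0$. For every configuration $\omega$,
$$\mathbb E[U\mid\omega]=\sum_v\big\{1-e^{-\eta np_v}q(tnp_v)^2\big\}.$$
This is at most $K$ if $\omega$ has at most $K$ atoms. For the true model, bound $e^{-\eta np_v}$ by 1 and use (11)–(13). Almost surely,
$$\liminf\frac{\mathbb E[U\mid\Theta]}{(N\log N)^\alpha}\ge(1-\eta)^{3\alpha}Z.\tag{14}$$

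To bound $u_j$ for $j\ge1$, use Cauchy's estimate on $|z|=j/(1-\eta)$. With $y=|\Im\sqrt z|$ we have $\Re z=|z|-2y^2$. By (12), for large $N$,
$$|u_j|\le C_\eta\frac{j!\,e^j}{j^j}(1-\eta)^j(1+tj)\max_{y}e^{4\sqrt t\,y-2(1-\eta)y^2}\le C_\eta\,t\,e^{2t/(1-\eta)}e^{-\eta j}.$$
Here $1-\eta<e^{-\eta}$ absorbs the polynomial factors in $j$. Thus Lemma 5 applies with
$$B^2=C_\eta t^2N^{(1-\eta)\alpha}=o(N^\alpha).$$

For configurations with at most $K$ atoms, $W\le K=o(n)$. Their conditional variance is therefore $o(K^2)$, uniformly. For the true model it is $o(K^2)$ almost surely.

Consider the test $U>(1+\eta)K$. By Chebyshev's inequality, its probability tends to zero uniformly over all $K$-atom approximations. Under the true model, (14) and Fatou's lemma bound its probability from below. Hence
$$\liminf\mathcal E(N,K)\ge\Pr\big((1-\eta)^{3\alpha}Z>(1+\eta)\kappa\big).$$
Let $\eta\downarrow0$. Together with Section 5, this proves Theorem 3. $\square$

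### Theorem 1

By passing to subsequences, it suffices to prove two claims along sequences with $N\to\infty$:

1. If $\Delta\to\infty$, then $D\to1$.
2. If $\Delta$ is bounded, then $\liminf D/\Delta>0$.

If $K/N^\alpha$ is bounded, Theorem 3 already gives $D\to1$. So we may assume $K/N^\alpha\to\infty$.

Take $n=N/2$. Let $\gamma(1)=1-\alpha$, $\gamma(2)=-2$, and $\gamma(j)=0$ otherwise. The mean of $\gamma$ under Poisson$(x)$ is
$$G(x)=((1-\alpha)x-x^2)e^{-x},\qquad\text{and}\qquad\int_0^\infty G(x)x^{-1-\alpha}dx=0.$$
Let $U$ and $U'$ be the statistics of the full and truncated networks.

Let $\Sigma=\sum_{k>K}\theta_k$. By (9), $\|\Sigma\|_4\le CK^{1-1/\alpha}$. Also, $\Sigma$ is at least the sum of all but the $K$ largest weights. Hence almost surely $\Sigma\ge bK^{1-1/\alpha}$ for all large $K$.

**The size of the statistics.** We show that
$$U=O_P(N^{\alpha/2}),\qquad U'=-(1-\alpha+o_P(1))\,nR\Sigma+O_P(N^{\alpha/2}).\tag{15}$$
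By Lemma 5, each statistic is within $O_P(N^{\alpha/2})$ of its conditional mean $\sum_vG(np_v)$.

For $\omega=\Theta$ or $\Theta_K$, we have $|p_v-R(\omega)\theta_v|\le C(1+S)^{2d}\theta_v^2$ and $R(\omega)\to R>0$. Both $G(x)$ and $xG'(x)$ are bounded. So replacing $np_v$ by $\tau\theta_v$, where $\tau=nR(\omega)$, changes each term by at most $\theta_v$ times a common $O_P(1)$ factor. The total change is $O_P(1)$.

Put $V(x)=\#\{v\in\Theta:\theta_v>x\}-(c/\alpha)x^{-\alpha}$. By (A), $\mathbb E|V(x)|\le C(1+x^{-\alpha/2})$. Integration by parts and the vanishing integral of $G$ give
$$\sum_{v\in\Theta}G(\tau\theta_v)=\int_0^\infty\tau G'(\tau x)V(x)\,dx.$$
On the event $1/L\le\tau/N\le L$, we have $|\tau G'(\tau x)|\le C_LNe^{-Nx/(2L)}$. The sum is therefore $O_P(N^{\alpha/2})$.

For $U'$ we must subtract $\sum_{k>K}G(\tau\theta_k)$. This equals $(1-\alpha+o_P(1))\tau\Sigma$, because $\tau\bar\theta_K\to0$ in probability. This proves (15).

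**Claim 1.** Note that $NK^{1-1/\alpha}=N^{\alpha/2}\Delta$. By (15), comparing the statistic with $-N^{\alpha/2}\sqrt\Delta$ separates the two laws with probability tending to one.

**Claim 2.** Cap the Poisson number of rounds at $N$, so that the statistics are randomized functions of the data. This preserves (15), and so $U'=O_P(N^{\alpha/2})$.

Couple the networks by deleting the edges that contain a discarded atom. Let $Y$ be their number, counted with multiplicity. Call a deleted edge *bad* if one of the following holds:

- It contains at least two discarded atoms.
- It has a discarded atom that lies in another edge, or in another copy of the same edge.
- It has a kept atom $v$ whose round count $n_v'$ in the truncated network is at most 2.

Every other deleted edge adds exactly $1-\alpha$ to $U-U'$. Thus $|U-U'-(1-\alpha)Y|\le CY_{\rm bad}$. Union bounds for the three cases give
$$\mathbb E[Y_{\rm bad}\mid\Theta]\le CN\Sigma\,(1+S)^{2d}\Big\{\Sigma+N\bar\theta_K+\sum_{v\le K}\theta_v\Pr(n_v'\le2\mid\Theta)\Big\}.$$
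The expression in braces tends to zero in $L^2$. For the first two terms this follows from (9), and for the third from dominated convergence. Hölder's inequality gives $\mathbb EY_{\rm bad}=o(N^{\alpha/2}\Delta)$.

Let $\varphi(u)=\arctan(uN^{-\alpha/2})$. Then
$$\pi D(N,K)\ge\mathbb E[\varphi(U)-\varphi(U')]\ge\mathbb E[\varphi(U'+(1-\alpha)Y)-\varphi(U')]-o(\Delta).$$
The last integrand is nonnegative.

Condition on $\Theta$, the number of rounds and the truncated network. Then $Y$ is a sum of independent Poisson or Bernoulli variables. With probability at least $1/2$, its conditional mean $\bar Y$ is at least $bN^{\alpha/2}\Delta$, and also $|U'|\le CN^{\alpha/2}$. Here and below, the constants may depend on the sequence.

On that event, the integrand is at least $b(1-e^{-xY})$ with $x=N^{-\alpha/2}$. Conditionally, $\mathbb Ee^{-xY}\le\exp\{-\bar Y(1-e^{-x})\}$. Since $\Delta$ is bounded, it follows that $\pi D\ge b\Delta-o(\Delta)$. This proves Claim 2 and completes the proof of Theorem 1. $\square$
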